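\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{Optimal Strong Edwards-Wilkinson Approximation\\ in the Howitt-Warren Flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dual smoothing process of a Howitt-Warren flow fluctuates on the scale $t^{1/4}$, and Yu proved that its finite dimensional distributions have an Edwards-Wilkinson limit. We couple the process with a solution of the Edwards-Wilkinson equation so that the two differ by $O(\log T)$, uniformly up to time $T$ and over a spatial region of any polynomial size. For linear initial data the order $\log T$ is optimal, for every Howitt-Warren flow and among all couplings, and a single coupling attains it almost surely. As a consequence, the current fluctuations converge in the locally uniform topology with an explicit rate.\\
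\\
AMS subject classification. 60K35, 60K37, 60F17, 60F15
\end{abstract}

\section{Introduction}
\subsection{Overview}
An interface belongs to the Edwards-Wilkinson (EW) class if its large scale fluctuations are described by the heat equation with additive space-time white noise. For the random average process, Bal\'azs, Rassoul-Agha and Sepp\"al\"ainen \cite{BRS} proved this in the sense of finite dimensional distributions. They also obtained tightness in the time variable for a quenched mean of the associated random walk. Yu \cite[Theorems 1.6 and 1.8]{Yu} proved finite dimensional convergence for a continuum analogue, the dual smoothing process of a Howitt-Warren flow. That work is our starting point.

Later work has moved mainly into the tail of the quenched law. Das, Drillick and Parekh \cite{DDP} found the KPZ equation at distance $t^{3/4}$ in Howitt-Warren flows. Drillick and Parekh \cite{DP} proved Gaussian limits for the quenched density field below that scale, for a large class of flows. These are limit theorems in distribution. Rates are known for the symmetric exclusion process, where Gess and Konarovskyi \cite{GK1,GK2} bound the weak error for smooth functionals of the density field.

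We ask how closely the interface and the EW equation can be realized on one probability space. For sums of i.i.d.\ variables with exponential moments, the corresponding error is logarithmic, by the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}. We show that the same holds for the space-time height function of every Howitt-Warren flow. We know of no earlier strong approximation for this model.

\subsection{Howitt-Warren flows and the quenched mean}
A stochastic flow of kernels \cite{LR} is a family $(K_{s,t})_{s\le t}$ of random probability kernels that satisfies the Chapman-Kolmogorov equation and has stationary independent increments in time. We regard it as an environment $\omega$ with law $\PP$, in which independent random motions $X^1,X^2,\dots$ are sampled. Their quenched law and expectation are $P^\omega$ and $E^\omega$. Integrating out $\omega$ gives the averaged law.

Let $K$ be a Howitt-Warren flow on $\R$ with drift $\beta$ and finite characteristic measure $\mu\ne0$, and let $\nu=1/(4\mu([0,1]))$ be its stickiness. Its law is invariant under translations. We take the version constructed from the Brownian web in \cite{SSS}, and use the following facts.
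\begin{enumerate}
\item[(F1)] \cite{HW} Under the averaged law the $X^i_t-\beta t$ are continuous martingales with $\langle X^i,X^j\rangle_t=\int_0^t1_{\{X^i_s=X^j_s\}}ds$. For $i\neq j$, $\nu|X^i_t-X^j_t|-\langle X^i,X^j\rangle_t$ is a martingale.
\item[(F2)] \cite[Proposition 2.3]{SSS} Almost surely, the Chapman-Kolmogorov equation holds for all times and all starting points.
\item[(F3)] (\cite{SSS}, \cite[Section 1.3]{Yu}) The dual web defines a dual flow in the same environment. After time reversal it is a Howitt-Warren flow $\hat K$ with drift $-\beta$ and stickiness $\nu$. Since paths and dual paths do not cross, a.s.\ for all $s<t$ and all $x,y$,
\[
\hat K_{s,t}(y,(-\infty,x))\le K_{-t,-s}(x,[y,\infty)),\qquad K_{-t,-s}(x,(y,\infty))\le \hat K_{s,t}(y,(-\infty,x]).
\]
\end{enumerate}
Let $p_t$ be the standard heat kernel and $P_t$ its semigroup. For a space-time white noise $W$, the continuous field
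\[
Z(t,x)=\int_0^t\!\!\int_\R p_{t-s}(x-y)\,W(ds,dy)
\]
solves the EW equation $\partial_tZ=\frac12\partial_x^2Z+\dot W$ with $Z(0,\cdot)=0$. We compare it with the quenched mean $h_t(x)=\int y\,K_{-t,0}(x-\beta t,dy)$ through the error
\[
\Delta(t,x)=h_t(x)-x-\sqrt{2\nu}\,Z(t,x).
\]
Noises are constructed on extensions of the probability space, and $\PP$ is read as outer probability where needed.

\begin{thm}\label{thm1}
\begin{enumerate}
\item[\rm(i)] For every $A\ge1$ there is $C=C(\nu,A)$ such that for every $T\ge2$ there is a white noise $W$ with
\[
\PP\Big(\sup_{0\le t\le T,\ |x|\le T^A}|\Delta(t,x)|>C\log T\Big)\le T^{-A}.
\]
\item[\rm(ii)] There are an absolute constant $C_*$ and a single white noise $W$ such that a.s.
\[
\limsup_{t\to\infty}\frac1{\log t}\sup_{|x|\le t}|\Delta(t,x)|\le C_*\nu .
\]
\item[\rm(iii)] For every coupling of the flow with a white noise and every $T\ge T_0(\nu)$,
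\[
\PP\Big(\sup_{|x|\le\sqrt T}|\Delta(T,x)|\le\frac\nu5\log T\Big)\le\exp(-T^{1/20}).
\]
\end{enumerate}
\end{thm}
Thus the best uniform error is of order $\nu\log T$, whatever the shape of $\mu$.

\subsection{Dual smoothing process}
The dual smoothing process with initial condition $\zeta_0$ is $\zeta_t(x)=\int K_{-t,0}(x,dy)\zeta_0(y)$. It is the height function of mass carried by the dual flow, so its increments are currents. The noise of Theorem \ref{thm1} also serves for data that are only approximately linear.

\begin{thm}\label{thm2}
For every $A\ge1$ there is $C=C(\nu,A)$ with the following property. Let $T\ge2$, and let $W$ be the noise of Theorem \ref{thm1}(i) for the exponent $A+2$. Let $|x_1|\le T^A$, $\lambda\in\R$ and $\kappa\ge0$. Let $\zeta_0$ be measurable, with $|\zeta_0(y)|\le T^A(1+|y|)$ for all $y$ and
\begin{equation}\label{data}
|\zeta_0(y)-\zeta_0(y')-\lambda(y-y')|\le\kappa\,(\log T+|y-y'|)^{1/2}
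\end{equation}
for all $y,y'$ within distance $C\sqrt{T\log T}$ of $x_1$. Then, with probability at least $1-T^{-A}$,
\[
\sup_{t\le T,\ |x-x_1|\le\sqrt T}\big|\zeta_t(x-\beta t)-P_t\zeta_0(x)-\sqrt{2\nu}\,\lambda Z(t,x)\big|\le C\big(1+|\lambda|\log T+\kappa\sqrt{\log T}\big).
\]
\end{thm}

Now consider the setting of \cite{Yu}. Let $\zeta^{(n)}_0=f^{(n)}+B$ with $f^{(n)}(x)=nf(x/n)$. Here $B$ is an independent two-sided Brownian motion, $f(0)=0$, and $f'$ is bounded and $\gamma$-H\"older. We allow any $\gamma\in(0,1]$, while \cite{Yu} requires $\gamma>1/2$. Fix $x_0$ and, with $x=nx_0+r\sqrt n$, put
\begin{align*}
z_n(t,r)&=n^{-1/4}\big\{\zeta^{(n)}_{nt}(x-\beta nt)-\zeta_0^{(n)}(x)\big\},\qquad d_n(t,r)=n^{-1/4}\big\{P_{nt}f^{(n)}(x)-f^{(n)}(x)\big\},\\
z(t,r)&=P_tB(r)-B(r)+\sqrt{2\nu}f'(x_0)Z(t,r),
\end{align*}
where $Z$ is independent of $B$. Note that $d_n$ is the mean of $z_n$.

\begin{cor}\label{cor}
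Let $\bar\gamma=\min(\gamma,1/2)$ and $A\ge1$. For large $n$ there are a white noise $W$ independent of $B$ and a copy $z^{(n)}$ of $z$ such that, with probability at least $1-n^{-A}$,
\begin{gather}
\sup_{t\le An,\ |x|\le n^A}\big|\zeta^{(n)}_t(x-\beta t)-P_t\zeta^{(n)}_0(x)-\sqrt{2\nu}f'(x/n)Z(t,x)\big|\le Cn^{1/4-\bar\gamma/2}\log n,\label{cor1}\\
\sup_{t\le A,\ |r|\le A}\big|z_n(t,r)-d_n(t,r)-z^{(n)}(t,r)\big|\le Cn^{-\bar\gamma/2}\log n.\label{cor2}
\end{gather}
The constant $C$ does not depend on $n$. Moreover $d_n=O(n^{1/4-\gamma/2})$. Hence $z_n-d_n$ converges to $z$ in distribution in the locally uniform topology, and so does $z_n$ if $\gamma>1/2$.
\end{cor}

\begin{remark}
(i) Under the assumption of \cite[Theorem 1.8]{Yu}, the bound in \eqref{cor1} is $C\log n$. For $\gamma\le1/2$ the centering $d_n$ is needed, as one sees from $f(x)=|x|^{1+\gamma}$ near $x_0=0$.
(ii) The covariance of $\sqrt{2\nu}Z$ is $\nu\int_{|t-s|}^{t+s}(2\pi u)^{-1/2}e^{-(r-q)^2/2u}du$. The arXiv version of \cite{Yu} has $\pi$ in place of $2\pi$. Our constant is the one forced by (F1), which gives ${\rm Var}\,h_t(x)\sim2\nu\sqrt{t/\pi}$.
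(iii) We do not find the best constant in Theorem \ref{thm1}, and we do not treat the moderate deviation regimes of \cite{DDP,DP}.
\end{remark}

The proofs in \cite{BRS,Yu} use the martingale central limit theorem. We construct the noise directly. The height solves the heat equation driven by a martingale field whose bracket is the sum of the squared atoms of the transported mass, a structure identified in \cite{DDP}. We cut space into cells of length of order $\log T$, and turn this field into an exact white noise in two steps. First, each cell is read with a bounded delay, so that the variance of each portion is known before the portion is read. Second, the variances are equalized by a weighted Haar transform, in the spirit of the dyadic scheme of \cite{KMT}. The main estimate shows that the errors from the $\log T$ dyadic scales add up as independent errors would. The lower bound follows the idea of B\'artfai \cite{Ba} of comparing extreme increments over logarithmic windows.

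Section 2 collects facts on the $2$-point motion. Section 3 proves concentration estimates for quenched expectations, and Section 4 studies the bracket. Section 5 proves Theorem \ref{thm1}. Section 6 proves Theorem \ref{thm2} and Corollary \ref{cor}.

\section{Howitt-Warren $2$-point motion preliminaries}
\subsection{Scaling and conventions}
The shear $x\mapsto x-\beta t$ removes the drift. Dividing space by $b$ and time by $b^2$ gives a Howitt-Warren flow with stickiness $\nu/b$. We therefore assume $\beta=0$ throughout. Until Section 5.3 we also assume that
\[
\eps:=2\nu\ \text{ is small},\qquad N\ \text{ is the power of $2$ in }[e^{c_0/\eps},2e^{c_0/\eps}).
\]
The number $c_0\in(0,1)$ will be fixed in Section 5.3. We take $\eps\le\eps_0(c_0)$, so that in particular $1/\eps\le N$. The constants $C,c>0$ and those implicit in $\lesssim$ are absolute, and do not depend on $c_0$.

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $CN^Ce^{-c/\eps}$. This property is preserved by intersections of $N^C$ events. A quantity is \emph{negligible} if it is $O(N^Ce^{-cN})$.

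Write $\cK_{s,t}=K_{-t,-s}$ and $\cK_t=\cK_{0,t}$, acting on functions. Then $\cK_t=\cK_{s,t}\cK_s$ and $h_t=\cK_t\,{\rm id}$. By (F3), $\cK_tg$ is nondecreasing whenever $g$ is Lipschitz and nondecreasing. The next lemma holds for every $\nu$.

\begin{lem}\label{tail}
For $s\ge0$, $x_1\in\R$ and $r,w>0$, the quantity
\[
\Xi=\sup_{0\le u\le r,\ |x-x_1|\le w}\int\cK_{s,s+u}(x,dy)\,(|y-x_1|-2w)^+
\]
is bounded by a random variable of mean at most $C\sqrt r\,e^{-w^2/2r}$.
\end{lem}
\begin{proof}
Let $x_1=0$. The right tail contributes $\int_{2w}^\infty\cK_{s,s+u}(x,(y,\infty))dy$. By (F3), the integrand is at most the quenched probability that the dual motion started from $y$ at time $s$ reaches $w$ within time $r$. Take expectations and use the reflection principle. The left tail is treated in the same way.
\end{proof}

For a continuous local martingale $\cM$ with $\cM_0=0$ we will use the standard bounds
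\begin{equation}\label{exp}
\PP\big(\exists t:\cM_t\ge1+\tfrac\theta2\langle\cM\rangle_t\big)\le e^{-\theta},\qquad \PP\big(|\cM_t|\ge u,\ \langle\cM\rangle_t\le v\big)\le2e^{-u^2/2v}.
\end{equation}

\subsection{Quenched stochastic integrals}
This subsection applies both to $K$, from any starting time, and to $\hat K$. Let $(\cF_t)$ be the usual augmentation of the filtration of the flow. For a finite signed measure $\sigma$ with compact support, put
\[
\sigma_t=\sigma K_{0,t},\qquad Q^\sigma_t=\sum_y\sigma_t(\{y\})^2\delta_y .
\]
For $k\in\{1,2\}$ and a bounded Borel function $H$ on $[0,\infty)\times\R^k$, define
\[
\cM^H_t=\int\sigma^{\otimes k}(d\vec x)\,E^\omega_{\vec x}\Big[\int_0^tH(s,\vec X_s)\,dX^1_s\Big].
\]
Put $\bar H_s(y)=H(s,y)$ if $k=1$, and $\bar H_s(y)=\int H(s,y,y')\sigma_s(dy')$ if $k=2$. The case $k=1$ of the next lemma is essentially \cite[Lemma 4.2]{DDP}.

\begin{lem}\label{bracket}
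$\cM^H$ has a version which is a continuous $(\cF_t)$-martingale, and
$\langle\cM^H,\cM^{H'}\rangle_t=\int_0^tQ^\sigma_s(\bar H_s\bar H'_s)\,ds$.
\end{lem}
\begin{proof}
The flow has independent increments. So under the averaged law the random motions are martingales in the filtration $(\mathcal H_t)$ generated jointly by the flow and the motions. For an integrable $\mathcal H_t$-measurable variable, $E^\omega$ is conditional expectation given $\cF_t$. Hence $E^\omega$ maps $(\mathcal H_t)$-martingales to $(\cF_t)$-martingales. Jensen's inequality gives $\EE|\cM^H_t-\cM^H_s|^4\le C_{H,\sigma}(t-s)^2$, so there is a continuous version.

By conditional independence, $\cM^H_t\cM^{H'}_t$ is the quenched expectation of a product of two stochastic integrals along $k+k'$ motions, integrated against $\sigma^{\otimes(k+k')}$. By (F1), the compensator of this product is $\int_0^tHH'1_{\{X^1_s=X_s^{k+1}\}}ds$. Its quenched expectation, integrated against $\sigma^{\otimes(k+k')}$, is the stated bracket.
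\end{proof}

If $f$ has bounded gradient and $\partial_sf+\frac12\partial_y^2f=0$, then $\sigma_t(f_t)=\sigma(f_0)+\cM^{\partial_yf}_t$. For two motions we use the coordinates $m=(y+y')/2$ and $a=|y-y'|$. Let $f(s,y,y')=F(s,m,a)$, where $F$ is $C^{1,2}$ on $\{a\ge0\}$ with bounded derivatives. With ${\rm sgn}\,0=0$, put $\partial_1f=\frac12\partial_mF+{\rm sgn}(y-y')\partial_aF$. It\^o's formula, Tanaka's formula and (F1) give
\begin{gather}
d\,\sigma_s^{\otimes2}(f_s)=\sigma_s^{\otimes2}(\cL F)\,ds+d\cM^{2\partial_1f}_s,\label{ito}\\
\cL F=\partial_sF+1_{\{a>0\}}\big(\tfrac14\partial_m^2F+\partial_a^2F\big)+1_{\{a=0\}}\big(\tfrac12\partial_m^2F+\tfrac2\eps\partial_aF\big).\nonumber
\end{gather}

\subsection{The collision kernel}
Fix an even smooth function $\chi\ge0$, supported in $[-1,1]$, whose translates $\chi_j=\chi(\cdot-j)$, $j\in\Z$, sum to $1$. Let $I$ be a set of $\ell$ consecutive integers and let $\varphi=\chi_I=\sum_{j\in I}\chi_j$. Then $\int\varphi=\ell$ and $\int|\varphi'|\lesssim1$. For the averaged $2$-point motion started from $(m,a)$, define
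\[
V_r(m,a)=\eps^{-1}E\int_0^r\varphi(X^1_s)1_{\{X^1_s=X^2_s\}}ds,\qquad F_r=\partial_rV_r .
\]
We also regard these as functions of $(y,y')$.

\begin{lem}\label{kernel}
$V$ is $C^{1,2}$ on $\{r>0,\ a\ge0\}$, and the following hold.
\begin{enumerate}
\item[\rm(i)] For $r\ge1$ and $i+k\le2$,
\[
|\partial_m^i\partial_a^kF_r|\lesssim r^{-(1+i+k)/2}e^{-a^2/16r}P_{2r}\varphi(m),\qquad|\partial_mF_r|\lesssim r^{-1/2}e^{-a^2/16r}P_{2r}|\varphi'|(m).
\]
\item[\rm(ii)] For $r\le2$, $|\partial_mV_r|+|\partial_aV_r|\lesssim e^{-a-{\rm dist}(m,I)}$.
\item[\rm(iii)] $\iint F_r\,dy\,dy'=\ell\,(1+O(\eps/\sqrt r))$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tau_z$ be the passage time to level $z$ of a Brownian motion with variance rate $2$. Its density is $\eta(z,s)=z(4\pi s^3)^{-1/2}e^{-z^2/4s}$. We use the time change construction of the $2$-point motion \cite[Section 2.1]{Yu}. When the local time term in Tanaka's formula for $|X^1-X^2|$ reaches $u$, the pair has spent time $\eps u/2$ together and a time distributed as $\tau_{a+u}$ apart. Given the difference process, the midpoint is Gaussian, with variance rate $1$ while together and $1/2$ while apart. Hence
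\begin{align}
V_r&=\frac12\int_0^rds\int_0^{2(r-s)/\eps}\eta(a+u,s)\,P_{(s+\eps u)/2}\varphi(m)\,du,\label{V}\\
F_r&=\frac12\int_0^{2r/\eps}\eta(a+u,r-\eps u/2)\,P_{r/2+\eps u/4}\varphi(m)\,du.\label{F}
\end{align}
The function $\eta$, extended by zero to $s\le0$, is smooth on $\{z\ge0\}$ away from $(0,0)$. So $F$ is smooth for $r>0$, $a\ge0$.

(i) We have $|\partial_z^k\eta(z,s)|\lesssim s^{-1-k/2}e^{-z^2/8s}$. Let $r\ge\eps^2$, and put $z=a+u$ and $s=r-\eps u/2$ as in \eqref{F}. Then either $s\ge r/2$ or $z\ge r/\eps\ge\sqrt r$. In both cases
\begin{equation}\label{eta}
|\partial_z^k\eta(z,s)|\lesssim r^{-1-k/2}e^{-z^2/16r}.
\end{equation}
The time index of $P$ in \eqref{F} lies in $[r/2,r]$. Integrating in $u$ gives (i).

(ii) Write $V[\psi]$ and $F[\psi]$ for the same expressions with $\psi$ in place of $\varphi$. Then $\partial_mV=V[\varphi']$. Integration by parts in $u$ in \eqref{V} gives
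\[
\partial_aV_r=-\frac12\int_0^r\eta(a,s)P_{s/2}\varphi(m)\,ds+\frac\eps2F_r-\frac\eps4V_r[\varphi''].
\]
Now $\eps F_r[1]$ is the probability of being together at time $r$, which is at most $P(\tau_a\le r)$. Also $V_r[1]\le\frac12\int_0^\infty P(\tau_{a+u}\le r)du$. Finally $\sup_{s\le2}P_s|\psi|(m)\lesssim e^{-{\rm dist}(m,I)}$ for $\psi=\varphi,\varphi',\varphi''$. This proves (ii). Integrating the first term by parts against $P(\tau_a\le s)$ shows that it is $C^1$ up to $a=0$, which gives the stated regularity.

(iii) The speed measure $dz+\eps\delta_0$ of $D=X^1-X^2$ is invariant. So the integral equals $\ell\,(1-P_0(D_r=0))$. By \eqref{eta}, $P_0(D_r=0)=\eps F_r[1](0,0)\lesssim\eps/\sqrt r$ for $r\ge\eps^2$. For smaller $r$ this bound is trivial.
\end{proof}

\section{Concentration of quenched expectations}
In this section we apply Section 2.2 to $K$ started at time $-t$. Both results rest on a bracket that controls its own fluctuations.

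\begin{prop}\label{modulus}
Let $g$ be $1$-Lipschitz with total variation at most $10N$, and let $R_t=\cK_tg-P_tg$. Then w.o.p.
\[
|R_t(x)-R_{t'}(y)|\le C(1+|x-y|)^{1/2}
\]
for all $x,y\in[-4N,4N]$ and all $t,t'\in[0,2N]$ with $|t-t'|\le\eps$.
\end{prop}
\begin{proof}
Writing $g$ as a difference, we may assume that it is nondecreasing. First fix $t,x,y$. Let $\sigma=\delta_y-\delta_x$ and $\Gamma_s=\int_0^sQ^\sigma_u(\R)du$. Since $\sigma_s$ has total mass zero,
\[
-\tfrac12\sigma_s^{\otimes2}(a)=\int\sigma_s((z,\infty))^2dz\ge0 .
\]
Formula \eqref{ito} with $F=-a/2$ therefore gives $\eps^{-1}\Gamma_t\le|x-y|+\cM_t$, where $\langle\cM\rangle\le4\Gamma$ by Lemma \ref{bracket}. By \eqref{exp} with $\theta=1/(4\eps)$, w.o.p.\ $\Gamma_t\le2\eps(1+|x-y|)$.

The martingale $\sigma_s(P_{t-s}g)$ has total increment $R_t(y)-R_t(x)$, and its bracket is at most $\Gamma_t$. By \eqref{exp}, w.o.p.\ $|R_t(y)-R_t(x)|\le(1+|x-y|)^{1/2}$.

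A union bound gives this for all $t\in\eps\Z\cap[0,2N]$ and all integers $x,y\in[-5N,5N]$. It extends to real $x,y$ with a larger constant, because $\cK_tg$ is monotone and $P_tg$ is $1$-Lipschitz.

Finally let $s\in\eps\Z$, $t\in[s,s+\eps]$, and let $x_1$ be an integer nearest to $x$. Then $\cK_tg=\cK_{s,t}\cK_sg$, and for all $y$
\[
|\cK_sg(y)-\cK_sg(x)|\le C+10N(|y-x_1|-2)^+ .
\]
By Lemma \ref{tail} with $r=\eps$ and $w=1$, w.o.p.\ $\Xi\le1/N$ for all the pairs $(s,x_1)$ involved. Then $|\cK_tg(x)-\cK_sg(x)|\le C$, which completes the proof.
\end{proof}

\begin{prop}\label{holder}
Let $g$ be measurable, constant on $(-\infty,-N]$ and on $[N,\infty)$, and such that $|g(y)-g(y')|\le(1+|y-y'|)^{1/2}$ for all $y,y'$. Then w.o.p.\ $|\cK_tg-P_tg|\le C$ on $[0,N]\times[-N,N]$.
\end{prop}
\begin{proof}
Replacing $g$ by $g*\chi$ changes it by $O(1)$ and gives $|(P_rg)'|\lesssim(1+r)^{-1/4}$. By Proposition \ref{modulus} and a union bound, it is then enough to treat a fixed point $(t,x)$. Let $\sigma=\delta_x$, $\theta_s=1+t-s$, and
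\[
\Gamma=\int_0^t\theta_s^{-1/2}Q^\sigma_s(\R)\,ds,\qquad F(s,a)=\int_0^{a/\sqrt{\theta_s}}e^{-z^2/4}dz\in[0,\sqrt\pi].
\]
A direct computation gives $\cL F=\frac2\eps\theta_s^{-1/2}1_{\{a=0\}}$, and $|\partial_aF|\le\theta_s^{-1/2}$. So \eqref{ito} yields $\frac2\eps\Gamma\le\sqrt\pi-\cM_t$ with $\langle\cM\rangle_t\le4\Gamma$. By \eqref{exp}, w.o.p.\ $\Gamma\le3\eps$. The martingale $\sigma_s(P_{t-s}g)$ has total increment $\cK_tg(x)-P_tg(x)$ and bracket at most $C\Gamma$. Apply \eqref{exp} again.
\end{proof}

\section{The bracket of the height function}
From here through Section 5.2, we apply Section 2.2 to the dual flow. Put
\[
g(y)=(y\wedge5N)\vee(-5N),\qquad u_t=\cK_tg,\qquad\rho_t=\int_{-5N}^{5N}\hat K_{0,t}(y,\cdot)\,dy,\qquad Q_t=Q^\rho_t .
\]
Integrating (F3) in $y$ gives
\begin{equation}\label{height}
\rho_t((-\infty,x))\le u_t(x)+5N\le\rho_t((-\infty,x]).
\end{equation}
Let $\cG$ be the event of Proposition \ref{modulus} for this $g$. We will shrink $\cG$ twice, keeping its probability overwhelming. It is used only for pathwise bounds and need not be adapted.

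Put $\tilde u_t(y)=u_t(y)-y$. On $[0,2N]\times[-4N,4N]$ the difference $P_tg(y)-y$ is negligible. So on $\cG$ the mass $\rho_t$ of any unit interval in $[-4N+1,4N-1]$ is $O(1)$, and
\begin{equation}\label{osc}
|\tilde u_t(y+z)-\tilde u_t(y)|\lesssim1+|z|^{1/2}+z^2/N\qquad(t\le2N,\ |y|\le3N,\ z\in\R).
\end{equation}
For $|z|\ge N$ this follows from $|u_t|\le5N$. Define the measures
\[
q_n=\eps^{-1}\int_{n-1}^nQ_s\,ds\qquad(1\le n\le2N).
\]
Their total mass is always at most $100N^2/\eps$. We will show that they are close to Lebesgue measure.

\subsection{An upper bound}
\begin{lem}\label{upper}
There is an absolute integer $\Theta$ such that w.o.p.\ $q_n([j-1,j+1])<\Theta$ for all $n\le2N$ and all integers $|j|\le3N$.
\end{lem}
\begin{proof}
Let $\psi(y)=1/\cosh(y-j)$, so that $\rho_s(\psi)\lesssim1$ on $\cG$. Apply \eqref{ito} on $[n-1,n]$ to $f=\psi(y)\psi(y')(1-e^{-a})$. On the diagonal $\cL F=\frac2\eps\psi^2$. Off the diagonal $|\cL F|\lesssim\psi(y)\psi(y')$, and the same bound holds everywhere for $|\partial_1f|$. Hence on $\cG$
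\[
2q_n(\psi^2)\le C-(\cM_n-\cM_{n-1}),\qquad\langle\cM\rangle_n-\langle\cM\rangle_{n-1}\le C_1\eps\,q_n(\psi^2).
\]
By \eqref{exp} with $\theta=2/(C_1\eps)$, w.o.p.\ $q_n(\psi^2)\le C+1$.
\end{proof}
We include this event in $\cG$. Then, on $\cG$, a function $\Psi$ that is negligible for $|y|>3N$ satisfies
\begin{equation}\label{transfer}
\int_{n-1}^nQ_s(\Psi_s^2)\,ds\le\eps\,\Theta\sum_{|j|\le3N}\ \sup_{n-1<s\le n,\ |y-j|\le1}\Psi_s(y)^2+\text{negligible}.
\end{equation}

\subsection{Decomposition according to the time lag}
Let $\Lambda=\Z\cap[-2N,2N)$. For a set $I\subset\Lambda$ of $\ell$ consecutive integers, put
\[
Y_{n,I}=\ell^{-1/2}\big(q_n(\chi_I)-\ell\big).
\]
Define the time windows $J_{n,1}=(n-2,n]$ and $J_{n,r}=(n-2r,n-r]$ for $r=2,4,8,\dots$, all intersected with $(0,\infty)$. Write
\[
[z]=\min(z,1/z),\qquad v_{r,\ell}=[\ell/\sqrt r]+r^{-1/2}.
\]
Sums over $r$ are dyadic. Note that $\sum_r\sqrt{v_{r,\ell}}\lesssim1$.

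\begin{prop}\label{lag}
For $n\le2N$ we have $Y_{n,I}=\EE Y_{n,I}+\sum_rY^r_{n,I}$, where $|\EE Y_{n,I}|\lesssim\eps\sqrt{\ell/n}$. Here $Y^r_{n,I}$ is the increment over $J_{n,r}$ of a continuous martingale. On $\cG$, the bracket of this martingale increases by at most $C_2\eps v_{r,\ell}$ over $J_{n,r}$.
\end{prop}
\begin{proof}
Let $\varphi=\chi_I$ and $U_s=V_{n-s}-V_{(n-1-s)^+}$. By the Markov property,
\[
U_s(X^1_s,X^2_s)+\eps^{-1}\int_{n-1}^{s\vee(n-1)}\varphi(X^1_u)1_{\{X^1_u=X^2_u\}}du\qquad(s\le n)
\]
is a martingale under the averaged law. By Lemma \ref{kernel}, $U$ is continuous with bounded gradient, and It\^o's formula applies on $(0,n-1)$ and on $(n-1,n)$. The finite variation part must vanish. Taking quenched expectations gives
\[
q_n(\varphi)=\rho_0^{\otimes2}(U_0)+\cM^{2\partial_1U}_n .
\]
Replacing $\rho_0$ by Lebesgue measure changes the first term by a negligible amount. So Lemma \ref{kernel}(iii) gives the bound on the mean. The martingale has bracket $\int Q_s(\Psi_s^2)ds$, where $\Psi_s(y)=2\int\partial_1U_s(y,y')\rho_s(dy')$. For $|y|>3N$, either $a\ge N$ or ${\rm dist}(m,I)\ge N/2$, so $\Psi_s(y)$ is negligible. From now on let $|y|\le3N$ and work on $\cG$.

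For $s\in J_{n,1}$, Lemma \ref{kernel}(ii) gives
\[
|\Psi_s(y)|\lesssim e^{-{\rm dist}(y,I)}\int e^{-|y-y'|/2}\rho_s(dy')\lesssim e^{-{\rm dist}(y,I)}.
\]
By \eqref{transfer}, this window contributes at most $C\eps\ell$ to the bracket.

For $s\le n-2$ we have $U_s=\int_{n-1-s}^{n-s}F_r\,dr$, with $1\le r\le2N$. Fix such an $r$ and let $k(y')=\partial_1F_r(y,y')$ and $z=y'-y$. We will use that
\[
e^{-z^2/16r}P_{2r}\psi(y+z/2)\lesssim e^{-z^2/32r}P_{Cr}\psi(y)\qquad(\psi\ge0).
\]
By \eqref{height}, $\rho_s(dy')=dy'+d\tilde u_s(y')$. The derivative of $F_r$ in $y'$ integrates to zero, so Lemma \ref{kernel}(i) gives
\[
\Big|\int k\,dy'\Big|=\Big|\int\partial_mF_r(y+z/2,|z|)\,dz\Big|\lesssim\min\big(P_{Cr}|\varphi'|(y),\ r^{-1/2}P_{Cr}\varphi(y)\big).
\]
Integration by parts on each side of $y$ gives
\[
\int k\,d\tilde u_s=k(y)\rho_s(\{y\})-\int_y^\infty k'\,\big(\tilde u_s-\tilde u_s(y+)\big)dy'-\int_{-\infty}^yk'\,\big(\tilde u_s-\tilde u_s(y-)\big)dy' .
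\]
Here $|k(y)|\lesssim r^{-1}P_{Cr}\varphi(y)$, and $|k'(y')|\lesssim r^{-3/2}e^{-z^2/32r}P_{Cr}\varphi(y)$ for $z\neq0$. By \eqref{osc}, the right-hand side is $O(r^{-3/4}P_{Cr}\varphi(y))$. Consequently, for dyadic $r\ge2$ and $s\in J_{n,r}$,
\[
|\Psi_s|\lesssim\min\big(P_{Cr}|\varphi'|,\ r^{-1/2}P_{Cr}\varphi\big)+r^{-3/4}P_{Cr}\varphi .
\]
Taking suprema over intervals of length $2$ only changes the constants. Moreover $\|P_{Cr}|\varphi'|\|_2^2\lesssim r^{-1/2}$ and $\|P_{Cr}\varphi\|_2^2\lesssim\min(\ell,\ell^2r^{-1/2})$. By \eqref{transfer}, the window $J_{n,r}$ contributes at most
\[
C\eps r\big(\min(r^{-1/2},\ell^2r^{-3/2})+\ell r^{-3/2}\big)=C\eps\ell\,v_{r,\ell}.
\]
Dividing the martingale by $\sqrt\ell$ finishes the proof.
\end{proof}

Taking $\ell=1$ and using \eqref{exp}, we may shrink $\cG$ so that on it
\begin{equation}\label{clock}
\tfrac12\le q_n(\chi_j)<\Theta\qquad(n\le2N,\ j\in\Lambda).
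\end{equation}

\section{Proof of Theorem \ref{thm1}}
\subsection{Construction of the white noise}
Let $B_j,B'_j$ be independent Brownian motions, independent of the flow, and add them to the filtration. For a bounded function $\psi(s,y)$ write $M(\psi)=-\cM^\psi$.

\emph{Orthogonal cells.} Put
\[
L_j(t)=\int_0^tQ_s(\chi_j\chi_{j+1})^{1/2}dB_j(s),\qquad M_j=M(\chi_j)+L_j-L_{j-1}.
\]
Lemma \ref{bracket} and $\sum_j\chi_j=1$ give
\begin{equation}\label{cells}
d\langle M_i,M_j\rangle_s=1_{\{i=j\}}Q_s(\chi_j)\,ds,\qquad d\langle M(\psi),M_j\rangle_s=Q_s(\psi_s\chi_j)\,ds .
\end{equation}
Let $\tau$ be the minimum of the following three times: $2N$; the first $t$ at which $\eps^{-1}(\langle M_j\rangle_t-\langle M_j\rangle_{\lceil t\rceil-1})=\Theta$ for some $j\in\Lambda$; and the first integer $n$ with $q_n(\chi_j)<\frac12$ for some $j\in\Lambda$. By \eqref{clock}, $\tau=2N$ on $\cG$. For $j\in\Lambda$ define
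\[
\bar M_j(t)=M_j(t\wedge\tau)+\sqrt\eps\,\big(B'_j(t)-B'_j(t\wedge\tau)\big),\qquad\Gamma_j=\eps^{-1}\langle\bar M_j\rangle .
\]
The $\bar M_j$ are orthogonal. Each increment $\Gamma_j(n)-\Gamma_j(n-1)$ is at most $\Theta+1$, and it is at least $\frac12$ for all but at most one $n$.

\emph{Delayed reading.} Put
\[
\alpha_n(j)=\max\big(\Gamma_j(n)-\Gamma_j(n-1),\tfrac12\big),\qquad S_{n,j}=\Theta+1+\sum_{k=1}^n\alpha_k(j),\qquad n_0=2\Theta+4 .
\]
Then $\Gamma_j(n)\le S_{n-1,j}$ for $n\ge1$, and $S_{n,j}\le\Gamma_j(n+n_0)$ for $n\ge0$. Hence the sets
\[
E_{n,j}=\{t\in(n,n+n_0]:\ S_{n-1,j}<\Gamma_j(t)\le S_{n,j}\}\qquad(n\ge1)
\]
are predictable, are disjoint for fixed $j$, and have $d\Gamma_j$-measure exactly $\alpha_n(j)$. The vector $\alpha_n$ is $\cF_n$-measurable, so it is known before $E_{n,j}$ begins.

\emph{Weighted Haar transform.} For $\alpha\in(0,\infty)^\Lambda$ let $\|\phi\|_\alpha^2=\sum_j\alpha(j)\phi(j)^2$ and $\alpha(I)=\sum_{j\in I}\alpha(j)$. Bisect $\Lambda$ repeatedly. For a resulting dyadic interval $I$ with halves $I^\pm$, put
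\[
e_I^\alpha=\Big(\frac{\alpha(I^+)\alpha(I^-)}{\alpha(I)}\Big)^{1/2}\Big(\frac{1_{I^+}}{\alpha(I^+)}-\frac{1_{I^-}}{\alpha(I^-)}\Big),\qquad e_*^\alpha=\alpha(\Lambda)^{-1/2}1_\Lambda .
\]
These vectors form an orthonormal basis for $\|\cdot\|_\alpha$. For $\alpha\equiv1$ they form the usual Haar basis $e_I,e_*$. Let $O_\alpha$ be the linear map sending $e_I$ to $e_I^\alpha$ and $e_*$ to $e_*^\alpha$. Then $\|O_\alpha\phi\|_\alpha=\|\phi\|_2$.

\emph{The noise.} For deterministic vectors $\phi=(\phi_1,\dots,\phi_N)$ in $\R^\Lambda$, define
\[
\xi(\phi)=\eps^{-1/2}\sum_{n=1}^N\sum_{j\in\Lambda}\int(O_{\alpha_n}\phi_n)(j)\,1_{E_{n,j}}(s)\,d\bar M_j(s).
\]
This is the terminal value of a continuous martingale whose total bracket is the constant $\sum_n\|\phi_n\|_2^2$. So it is centered Gaussian with that variance. By linearity, the values $\xi_{n,j}$ of $\xi$ on the coordinate vectors are i.i.d.\ standard normal. Using further independent randomness, we complete them to a white noise $W$ with $W((n-1,n]\times[j,j+1))=\xi_{n,j}$. The same argument, conditionally on $\cF_n$, gives the following property.
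\begin{enumerate}
\item[(P)] For integers $0\le n<n'\le N$, the restriction of $W$ to times in $(n,n']$ is independent of the dual flow up to time $n$. It is determined by the dual flow up to time $n'+n_0$ and the auxiliary randomness.
\end{enumerate}

\subsection{The error of the coupling}
Fix $(t,x)\in[0,N]\times[-N,N]$ and let $D_n=\lfloor t\rfloor+1-n$. Put $\phi_n(j)=p_{D_n}(x-j)$ for $1\le n\le t$ and $j\in\Lambda$, and $\phi_n(j)=0$ otherwise. The main estimate concerns
\[
\cE=\sum_n\|O_{\alpha_n}\phi_n-\phi_n\|^2_{\alpha_n}.
\]
Up to $\log N$ scales contribute to $\cE$. Bounding each of them separately w.o.p.\ would lose this factor. We avoid the loss with a martingale form of Finner's generalization of H\"older's inequality \cite{Fi}.

\begin{lem}\label{finner}
Consider finitely many intervals $J_i=(s_i,t_i]$ with integer endpoints. Let $G_i>0$ be $\cF_{t_i}$-measurable with $\EE[G_i|\cF_{s_i}]\le1$. Let $w_i\ge0$ satisfy $\sum_{i:\,k\in J_i}w_i\le1$ for every integer $k$. Then $\EE\prod_iG_i^{w_i}\le1$.
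\end{lem}
\begin{proof}
Let $G_i(k)=1$ for $k\le s_i$ and $G_i(k)=\EE[G_i|\cF_k]$ for $k>s_i$. This is a supermartingale which can change at step $k$ only if $k\in J_i$. By the conditional H\"older inequality, $\prod_iG_i(k)^{w_i}$ is a supermartingale.
\end{proof}

\begin{lem}\label{energy}
W.o.p.\ $\cE\le C$.
\end{lem}
\begin{proof}
On $\cG$ we have $\alpha_n(j)=q_n(\chi_j)\in[\frac12,\Theta]$. For $|I|=\ell$, the values of $\sqrt\ell\,e^\alpha_I$ are smooth functions of the two averages $\alpha(I^\pm)/|I^\pm|$. Hence
\[
|e_I^{\alpha_n}-e_I|\lesssim\ell^{-1/2}\big(|Y_{n,I^+}|+|Y_{n,I^-}|\big)\,|e_I| .
\]
The same holds for $e_*$ with $\ell=4N$ and $Y_{n,\Lambda}$.

Write $D=D_n$. We have $\|\phi_n\|_1\lesssim1$, and the discrete gradient of $\phi_n$ in $\Lambda$ has squared norm $O(D^{-3/2})$. With the Poincar\'e inequality on each $I$, this gives
\[
\sum_{|I|=\ell}\langle\phi_n,e_I\rangle^2\lesssim\min(\ell^2D^{-3/2},\ell^{-1}).
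\]
The same bound holds for $\langle\phi_n,e_*\rangle^2$ with $\ell=4N$.

Intervals of equal length are disjoint. Use the triangle inequality over the dyadic lengths $\ell$, and then Cauchy-Schwarz with the summable weights $[\ell/\sqrt D]^{1/2}$. On $\cG$ we obtain
\begin{equation}\label{weights}
\cE\lesssim\sum_{n\le t}\sum_Iw_{n,I}Y_{n,I}^2,\qquad\sum_{|I|=\ell}w_{n,I}\lesssim D_n^{-1}\min\big((\ell/\sqrt{D_n})^{1/2},(\ell/\sqrt{D_n})^{-3/2}\big),
\end{equation}
with deterministic weights $w_{n,I}\ge0$.

Now insert Proposition \ref{lag}. Since $\sum_I|I|w_{n,I}\lesssim D_n^{-1/2}$, the means contribute at most $C\eps^2\sum_nD_n^{-1/2}n^{-1}\lesssim\eps^2$. Let $\tilde Y^r_{n,I}$ be obtained from $Y^r_{n,I}$ by stopping the martingale when its bracket over $J_{n,r}$ reaches $C_2\eps v_{r,|I|}$, and dividing by $(C_2\eps v_{r,|I|})^{1/2}$. The stopping has no effect on $\cG$. By Cauchy-Schwarz in $r$, on $\cG$
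\begin{equation}\label{quad}
\cE\lesssim\eps^2+\eps\,\Sigma,\qquad\Sigma=\sum_{n,I,r}w^r_{n,I}(\tilde Y^r_{n,I})^2,\qquad w^r_{n,I}=w_{n,I}\sqrt{v_{r,|I|}} .
\end{equation}
Given the past at the start of its window, each $\tilde Y$ has moment generating function at most $e^{\theta^2/2}$. Integrating $\theta$ against a Gaussian law shows that $2^{-1/2}\exp(\tilde Y^2/4)$ has conditional mean at most $1$.

It remains to bound the overlap of the windows. From \eqref{weights} and the inequality $[z][z']\le[z/z']$,
\[
\sum_Iw^r_{n,I}\lesssim\frac1{D_n}\sum_\ell[\ell/\sqrt{D_n}]^{1/2}\big([\ell/\sqrt r]^{1/2}+r^{-1/4}\big)\lesssim\frac1{D_n}\big([r/D_n]^{1/8}+r^{-1/4}\big).
\]
So the sum of all the weights is $O(\sum_nD_n^{-1})=O(\log N)$.

Fix an integer $k\ge1$ and let $S=\lfloor t\rfloor+2-k$. For each $n\in[k,t]$ exactly one window $J_{n,r}$ contains $k$, and its index $r$ is comparable to $n-k+1=S-D_n$. Thus the total weight of the windows containing $k$ is at most
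\[
C\sum_{D=1}^{S-1}\frac1D\Big(\Big[\frac{S-D}D\Big]^{1/8}+(S-D)^{-1/4}\Big)\le C_3 .
\]
Indeed, the terms with $D\le S/2$ sum to $O(1+S^{-1/4}\log S)$, and each remaining term is $O(1/S)$.

Lemma \ref{finner}, with weights $w^r_{n,I}/C_3$, now gives $\EE\exp(\Sigma/4C_3)\le N^C$. Hence w.o.p.\ $\Sigma\le1/\eps$, and \eqref{quad} concludes the proof.
\end{proof}

\begin{prop}\label{core}
W.o.p.\ $|h_t(x)-x-\sqrt\eps Z(t,x)|\le C$ for all $(t,x)\in[0,N]\times[-N,N]$.
\end{prop}
\begin{proof}
By Lemma \ref{tail} with $r=w=N$, w.o.p.\ $|h-u|\le1$ on this box, so we may replace $h$ by $u$. On $\cG$, $\tilde u$ oscillates by $O(1)$ on each rectangle of size $\eps\times1$. W.o.p.\ so does $\sqrt\eps Z$, by the Gaussian concentration inequality for suprema. It is therefore enough to treat a fixed $(t,x)$.

Let $\psi_s(y)=p_{t+1-s}(x-y)$. By \eqref{height}, $P_1u_t(x)+5N$ is the $\rho_t$-integral of $y\mapsto\int_{-\infty}^{x-y}p_1$. Section 2.2 then gives
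\[
P_1u_t(x)=P_{t+1}g(x)+M_t(\psi).
\]
Here $P_{t+1}g(x)-x$ is negligible, and $|P_1u_t(x)-u_t(x)|\lesssim1$ on $\cG$ by \eqref{osc}. We pass from $M_t(\psi)$ to $\sqrt\eps Z(t,x)$ in three steps.

\emph{Step 1.} By \eqref{cells}, the martingale $M(\psi)-\sum_j\int\phi_{\lceil s\rceil}(j)\,dM_j(s)$ has bracket
\[
\int_0^t\sum_{j\in\Z}Q_s\big(\chi_j\,(\psi_s-\phi_{\lceil s\rceil}(j))^2\big)\,ds
\]
at time $t$. The terms with $j\notin\Lambda$ are negligible. For $j\in\Lambda$, $\lceil s\rceil=n\le t$ and $|y-j|\le1$, we have $|\psi_s(y)-\phi_n(j)|\lesssim D_n^{-1/2}p_{CD_n}(x-j)$. The interval $(\lfloor t\rfloor,t]$ contributes $O(\eps)$ on $\cG$. So on $\cG$ the bracket is $O(\eps(1+\sum_nD_n^{-3/2}))=O(\eps)$.

\emph{Step 2.} On $\cG$ we may replace $M_j$ by $\bar M_j$. Let $n_j(s)=n$ if $s\in E_{n,j}$, and $n_j(s)=0$ if $s$ lies in none of these sets. For $d\Gamma_j$-a.e.\ $s$ we have $0<\lceil s\rceil-n_j(s)\le n_0$. The difference
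\[
\sum_j\int\phi_{\lceil s\rceil}(j)\,d\bar M_j(s)-\sqrt\eps\,\xi(\phi)
\]
is the terminal value of a continuous martingale. Its total bracket is at most
\[
2\eps\sum_j\int\big(\phi_{\lceil s\rceil}(j)-\phi_{n_j(s)}(j)\big)^2d\Gamma_j(s)+2\eps\cE\ \lesssim\ \eps\sum_{n\ge1}\|\phi_n-\phi_{n-1}\|_2^2+\eps\cE .
\]
The two boundary terms of the last sum are $O(1)$, and the others are $O(D_n^{-5/2})$. By Lemma \ref{energy}, the bracket is $O(\eps)$ w.o.p.

\emph{Step 3.} The variable $Z(t,x)-\xi(\phi)$ is a Wiener integral against $W$. By the heat kernel bound of Step 1, its variance is $O(1+\sum_nD_n^{-3/2})=O(1)$.

By \eqref{exp} and the Gaussian tail bound, each of the three errors is at most $1$ w.o.p., the third after multiplication by $\sqrt\eps$.
\end{proof}

\subsection{Completion of the proof}
Fix $c_0$ so small that the events of Propositions \ref{holder} and \ref{core} fail with probability at most $1/N$ for all $\eps\le\eps_0$. Return to a flow with arbitrary $\nu$, and rescale by $b=2\nu/\eps$. The field $Z$ scales by $b^{1/2}$, and $\sqrt{2\nu}\,b^{1/2}=b\sqrt\eps$. So for each $b\ge2\nu/\eps_0$ we obtain a white noise with
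\begin{equation}\label{scaled}
\PP\Big(\sup_{t\le Nb^2,\ |x|\le Nb}|\Delta(t,x)|>Cb\Big)\le\frac1N,\qquad N\ge e^{c_0b/2\nu}.
\end{equation}

\begin{proof}[Proof of (i)]
Take $b=2\nu A'c_0^{-1}\log T$, with $A'\ge A$ so large that $b\ge\max(1,2\nu/\eps_0)$ for all $T\ge2$. Then $N\ge T^{A}$, and \eqref{scaled} applies.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $t_k=2^{3^k}$ and $b_k=8\nu c_0^{-1}\log t_k$. For large $k$ let $W^k$, $Z^k$ and $\Delta^k$ be given by \eqref{scaled} with $b=b_k$, using independent auxiliary randomness for different $k$. By Borel-Cantelli, a.s.\ for large $k$,
\begin{equation}\label{levelk}
|\Delta^k|\le Cb_k\quad\text{on }[0,t_k]\times[-t_k^4,t_k^4].
\end{equation}
Let $s_k$ be the least multiple of $b_{k+1}^2$ exceeding $t_k+(n_0+1)b_k^2$. Define $W$ to be $W^k$ at times in $(s_{k-1},t_k]$, and an independent white noise at all other times. By (P) these pieces are independent, so $W$ is a white noise.

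Let $t\in(t_{k-1},t_k]$ and $|x|\le t_k$. Then $Z(t,x)-Z^k(t,x)$ is the sum of the three terms
\begin{gather*}
\int_{t_{k-1}}^{t\wedge s_{k-1}}\!\!\int p_{t-s}(x-y)\,(W-W^k)(ds,dy),\qquad\int_0^{s_{k-2}}\!\!\int p_{t-s}(x-y)\,(W-W^{k-1})(ds,dy),\\
P_{t-t_{k-1}}\big[(Z^{k-1}-Z^k)(t_{k-1},\cdot)\big](x).
\end{gather*}
The first is a difference of two Gaussian fields of variance $O(b_k)$. The second is a difference of two Gaussian fields of variance $O(s_{k-2}/\sqrt{t_{k-1}})=o(1)$. The oscillations of these fields over unit squares have uniformly Gaussian tails. So a.s.\ for large $k$ both terms are at most $C\sqrt{b_k\log t_k}$ throughout the region.

For the third term, \eqref{levelk} gives $\sqrt{2\nu}\,|Z^{k-1}-Z^k|(t_{k-1},y)\le Cb_k$ for $|y|\le t_{k-1}^4$. Larger $|y|$ contribute $o(1)$. Indeed $t_{k-1}^4\ge2t_k$, and a.s.\ for large $k$ both fields are bounded by $t_k(1+|y|)$.

Altogether $|\Delta(t,x)|\le C\nu\log t_k\le3C\nu\log t$.
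\end{proof}

\begin{proof}[Proof of (iii)]
Let $\ell=\frac\nu2\log T$, and put $G_i=\sqrt{2\nu}\,(Z(T,(i+1)\ell)-Z(T,i\ell))$ for $0\le i<\lfloor\sqrt T/\ell\rfloor$. The function $h_T$ is nondecreasing. So on the event in (iii), for every $i$,
\[
G_i\ge-\ell-\tfrac25\nu\log T=-\tfrac9{10}\nu\log T .
\]
The distributional derivative of $Z(T,\cdot)$ has covariance $\delta(x-y)-p_{2T}(x-y)$. Hence the $G_i$ are negatively correlated, with variance $(1-o(1))\nu^2\log T$. Each of them violates the displayed bound with probability $T^{-81/200+o(1)}$. By Slepian's inequality, the probability that none does is at most
\[
\big(1-T^{-81/200+o(1)}\big)^{\lfloor\sqrt T/\ell\rfloor}\le\exp\big(-T^{19/200-o(1)}\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm2}}
In this section constants may depend on $\nu$ and $A$, and in the corollary also on $f$ and $x_0$.

\begin{proof}[Proof of Theorem \ref{thm2}]
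Put $g=\zeta_0-\lambda\,{\rm id}$. Then
\[
\zeta_t-P_t\zeta_0-\sqrt{2\nu}\,\lambda Z(t,\cdot)=\lambda\Delta(t,\cdot)+(\cK_tg-P_tg).
\]
The first term is at most $C|\lambda|\log T$ outside an event of probability $T^{-A-2}$. The second does not involve $W$, so by translation invariance we may move $x_1$ to the origin.

Let $w=C_4\sqrt{T\log T}$, with $C_4$ large, and take $C\ge3C_4$ in the statement. Let $\bar g$ equal $g$ on $[-3w,3w]$ and be extended by the constants $g(\pm3w)$. The growth assumption gives
\[
|g-\bar g|(y)\le C(1+|\lambda|)\,T^{2A}(|y|-2w)^+ .
\]
Apply Lemma \ref{tail} with $r=T$, and Markov's inequality. For large $C_4$, outside an event of probability $T^{-A-2}$,
\[
|\cK_t(g-\bar g)(x)|\le1+|\lambda|\qquad(t\le T,\ |x|\le\sqrt T).
\]
The same bound holds for $P_t(g-\bar g)$.

The function $\bar g$ satisfies $|\bar g(y)-\bar g(y')|\le\kappa(\log T+|y-y'|)^{1/2}$ on all of $\R$. Choose $b$ of order $\log T$ as in the proof of Theorem \ref{thm1}(i), so large that $N\ge T^{A+2}$ and $Nb\ge3w$. We may assume $\kappa>0$. Then $y\mapsto\bar g(by)/(C\kappa\sqrt b)$ satisfies the hypothesis of Proposition \ref{holder}. Hence $|\cK_t\bar g-P_t\bar g|\le C\kappa\sqrt{\log T}$ on the required region, outside an event of probability $T^{-A-2}$. The three exceptional probabilities sum to less than $T^{-A}$.
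\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may enlarge $A$ so that $A\ge2$. Take $T=An$, and construct the noise of Theorem \ref{thm2} for the exponent $2A+2$, independently of $B$. By Gaussian tail bounds, the following hold outside an event of probability $n^{-A-1}$:
\begin{gather*}
|B(y)-B(y')|\le C\sqrt{\log n}\,(1+|y-y'|)^{1/2}\quad(|y|,|y'|\le2n^A),\qquad|B(y)|\le n(1+|y|)\quad(y\in\R),\\
|Z(t,x)|\le Cn^{1/4}\sqrt{\log n}\quad(t\le An,\ |x|\le n^A).
\end{gather*}
Condition on such a $B$. For an integer $|x_1|\le n^A$ let $\lambda=f'(x_1/n)$. Since $f'$ is bounded, it is $\bar\gamma$-H\"older. So within distance $w=C\sqrt{n\log n}$ of $x_1$, the slope of $f^{(n)}-\lambda\,{\rm id}$ is $O((w/n)^{\bar\gamma})$. Thus \eqref{data} holds with
\[
\kappa=C\big(\sqrt{\log n}+w^{1/2}(w/n)^{\bar\gamma}\big),\qquad\text{and}\qquad\kappa\sqrt{\log n}\le Cn^{1/4-\bar\gamma/2}\log n .
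\]
For $|x-x_1|\le1$, replacing $\lambda$ by $f'(x/n)$ costs at most $Cn^{1/4-\bar\gamma}\sqrt{\log n}$. Theorem \ref{thm2} and a union bound over $x_1$ give \eqref{cor1}.

With $x=nx_0+r\sqrt n$, define
\[
z^{(n)}(t,r)=n^{-1/4}\big\{P_{nt}B(x)-B(x)+\sqrt{2\nu}f'(x_0)Z(nt,x)\big\}.
\]
By scaling and translation invariance it has the law of $z$. Since $f'(x/n)-f'(x_0)=O(n^{-\gamma/2})$, \eqref{cor2} follows from \eqref{cor1}. Finally,
\[
|f^{(n)}(x+y)-f^{(n)}(x)-f'(x/n)y|\le Cn^{-\gamma}|y|^{1+\gamma}.
\]
Integrating this against $p_{nt}(y)$ gives $d_n=O(n^{1/4-\gamma/2})$.
\end{proof}

\end{document}
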